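\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\con}[1]{\overset{#1}{\leftrightarrow}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the exact asymptotics of loop distance in four-dimensional loop percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We determine how many loops a long connection needs in the random walk loop soup on $\Z^4$ at small intensity $\alpha$. Given that the origin is connected to distance $R$, the least number $\cD_R$ of loops in a connecting chain satisfies
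$$
\frac{\cD_R-\mathfrak m(\alpha)\log\log R}{\mathfrak s(\alpha)\sqrt{\log\log R}}\ \Longrightarrow\ \mathcal N(0,1).
$$
Both constants are expressed through the solution of an explicit min-plus distributional equation. For small $\alpha$, this answers a question of Chang and Sapozhnikov, who asked whether $\cD_R$ is of order $\log\log R$.
\end{abstract}

\section{Introduction}

The random walk loop soup is a Poisson cloud of closed lattice paths with an intensity $\alpha>0$. It was introduced by Lawler and Trujillo Ferreras \cite{LTF} as a discrete version of the Brownian loop soup \cite{LW}, and Le Jan and Lemaire \cite{LJL} began the study of its clusters. On $\Z^d$, $d\ge3$, all clusters are finite when $\alpha$ is small \cite{CS}, and in fact whenever $\alpha\le1/2$ \cite{Lupu}. The definitions are recalled in Section \ref{sec:not}.

Even at small intensity, a connection to distance $R$ is only polynomially unlikely, and one may ask how such a connection is made. For $d\ge5$ it consists essentially of one large loop \cite{CS,V25}. This fails for $d=4$: a single loop reaches distance $R$ with probability of order $R^{-2}$, while Chang and Sapozhnikov \cite[Theorem 1.6]{CS} showed that the cluster does so with probability at least $cR^{-2}(\log R)^{\epsilon(\alpha)}$. In \cite[Section 8]{CS} they asked whether, given the connection, the number of loops in a shortest connecting chain is typically of order $\log\log R$. Recently Vogel \cite{V26}, using estimates of Gao \cite{Gao}, bounded the connection probability by $CR^{-2}(\log R)^2$ for small $\alpha$. He points out in \cite[Section 1.3]{V26} that this leaves the question about the loop distance unanswered.

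In this paper we answer that question for small $\alpha$. We also find the exact constant in front of $\log\log R$ and prove a central limit theorem.

\begin{remark}
Here is the heuristic picture. The cluster grows through a sequence of record-size loops, and at the $k$-th dyadic scale a new record appears with probability of order $1/k$. This accounts for $\log\log R$. However, one record need not touch the previous part of the cluster directly, since smaller loops may bridge the gap. Two bridges in parallel cost the minimum of their lengths. Two bridges in series, joined by a loop, cost the sum of their lengths plus one. In dimension four these two operations occur at comparable rates, so the length of a bridge has a non-degenerate limit law, which enters the constant.
\end{remark}

The starting point of our proof is the argument of Cai and Zhang \cite{CZ} for finitary random interlacements; see also Erhard and Poisat \cite{EP}. They split a cluster into layers according to the number of trajectories needed to reach a site, and control each layer by its expected killed capacity. Their layers are exactly the level sets of the loop distance. For the loop soup the resulting branching bound is infinite, because every scale contributes. We therefore add the loops one scale at a time and compute, to second order, how the capacity of each layer changes.

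Several other ideas are borrowed. The use of the expected capacity of the cluster for long connections comes from \cite{CS}, and killed capacities and chain expansions for loops appear in \cite{V26}. The cross term between two halves of a walk is central in \cite{ASS18,ASS19}, and the tree-graph bound is due to Aizenman and Newman \cite{AN}. A flow for the intersection rate of four-dimensional walks appears in the physics work of Duplantier \cite{Dup}. Hutchcroft \cite{Hut} analyses long-range percolation by a similar scale-by-scale scheme. Recursions built from minima and sums were studied on trees and hierarchical graphs in \cite{HJ,AC}.

\section{Notations and preliminaries}\label{sec:not}

\textbf{Conventions:} We work on $\Z^4$. Let $|\cdot|$ be the $l^\infty$ norm and $B(R)=\{x:|x|\le R\}$. We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, which may depend on $p$ in bounds on an $L^p$ norm $\|\cdot\|_p$. We write $\langle f,g\rangle=\sum_xf(x)g(x)$ and fix
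$$
\eps=\tfrac1{100},\qquad \delta=\tfrac1{36},\qquad b=\tfrac{4\log2}{\pi^2}.
$$

\textbf{Random walks:} Let $X$ be the simple random walk, with transition probabilities $p_t$ and Green function $G$. Let $X[s,t)=\{X_s,\dots,X_{t-1}\}$ and $\cR_n=X[0,n)$, with $X_0=0$ unless stated otherwise. By \cite[Chapters 2 and 4]{LL}, $G(z)\sim2\pi^{-2}|z|_2^{-2}$, and uniformly over $z$ with the parity of $t$,
$$p_t(z)=8\pi^{-2}t^{-2}e^{-2|z|_2^2/t}+O(t^{-3}).$$
Hence $\Gamma_s:=\sum_{t\ge s}p_t=G*p_s$ satisfies
\begin{equation}\label{Gamma}
\frac4{\pi^2s}-\frac{C(1+|z|^2)}{s^2}\le\Gamma_s(z)\le\frac4{\pi^2s}+\frac C{s^2}.
\end{equation}
For $0\le f\le1$, splitting the sum at distance $(\sum f)^{1/4}$ from $z$ gives
\begin{equation}\label{rearr}
\sum_xf(x)G(x-z)\lesssim\Big(\sum_xf(x)\Big)^{1/2}.
\end{equation}

\textbf{Capacities:} For finite $K$, let $e_K(x)=\mathbf 1_K(x)P_x(X_t\notin K\ \forall t\ge1)$ and $\cp(K)=\sum_xe_K(x)$. The function $\varphi_K=Ge_K$ is the probability of hitting $K$. If $K'\subset K$, then $e_K\le e_{K'}$ on $K'$. By \cite[Corollary 1.4]{ASS18},
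\begin{equation}\label{bare}
E\cp(\cR_n)\asymp n/\log(2n).
\end{equation}

For $m<\infty$ put $\nu_m=\frac1m\sum_xP_x(\cR_m\in\cdot)$. Let $\nu_\infty=\nu$ be the intensity measure of the traces of random interlacements. It is translation invariant and gives mass $\cp(K)$ to the traces meeting $K$ \cite[Theorem 1.1]{Sz}. Define
$$\cp_m(K)=\nu_m(\gamma:\gamma\cap K\ne\emptyset),\qquad 1\le m\le\infty.$$
This is a fixed-length version of the killed capacity in \cite{CZ}. Decomposing by the last visit to $K$, we get for $m<\infty$
$$
\cp_m(K)=\frac1m\sum_{t<m}q_t(K),\qquad q_t(K):=\sum_{x\in K}P_x(X_1,\dots,X_t\notin K).
$$
So $\cp_m(K)$ decreases from $|K|$ to $\cp(K)$ as $m$ grows. Finally, let
$$
\Xi(K,K')=\nu(\gamma\text{ meets both }K\text{ and }K')=\cp(K)+\cp(K')-\cp(K\cup K').
$$

\begin{lemma}\label{lem:pot}
For finite sets $K,K'$, integers $1\le r\le m$ and $\eta>0$,
\begin{gather}
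\cp_m(K)\le\cp(K)+\frac{2r}m\cp_r(K)+\frac{C\log(2m/r)}m\cp_r(K)\cp(K),\label{compare}\\
\frac{\langle\varphi_K\wedge\eta,e_{K'}\rangle+\langle\varphi_{K'}\wedge\eta,e_K\rangle}{1+\eta}\le\Xi(K,K')\le2\langle e_K,Ge_{K'}\rangle,\label{cross}\\
\sum_x(\varphi_K(x)-\eta)_+\lesssim\cp(K)^2/\eta.\label{weak}
\end{gather}
\end{lemma}

\begin{proof}
A walk from $y$ visits $K$ at some time $\ge s$ with probability $(\Gamma_s*e_K)(y)\lesssim\cp(K)/s$. For $t\ge2r$, the Markov property at time $\lfloor t/2\rfloor$ therefore gives $q_t-\cp\lesssim q_{\lfloor t/2\rfloor}\cp/t\le\cp_r\cp/t$. Also $\sum_{t<2r}q_t\le2r\cp_r$. Summing over $t<m$ proves \eqref{compare}.

Write $e_{K\cup K'}=e+e'$, with $e$ supported on $K$ and $e'$ on $K'\setminus K$. Then $e\le e_K$ and $e'\le e_{K'}$. Since $G(e+e')=1$ on $K\cup K'$,
$$\cp(K)=\langle 1,e\rangle+\langle\varphi_K,e'\rangle,\qquad\cp(K')=\langle 1,e'\rangle+\langle\varphi_{K'},e\rangle.$$
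Thus $\Xi=\langle\varphi_K,e'\rangle+\langle\varphi_{K'},e\rangle$, which gives the upper bound in \eqref{cross}. For the lower bound, truncate both potentials at $\eta$ and note that $(e_K-e)+(e_{K'}-e')$ has total mass $\Xi$.

For $S=\{\varphi_K>\eta\}$, \eqref{rearr} gives $\eta|S|\le\sum_S\varphi_K\lesssim\cp(K)|S|^{1/2}$. Hence $|S|^{1/2}\lesssim\cp(K)/\eta$, and \eqref{weak} follows.
\end{proof}

\textbf{Loop soup:} A rooted loop $\ell$ is a closed nearest-neighbor path with $|\ell|\ge2$ steps. Its weight is $\mu(\ell)=8^{-|\ell|}/|\ell|$. We use the same letter for a loop and its set of sites.

\begin{definition}
The loop soup of intensity $\alpha$ is the Poisson point process of rooted loops with intensity measure $\alpha\mu$.
\end{definition}

Forgetting the roots gives the soup of \cite{CS}. Let $\ell_t$ be the random walk bridge of length $t$ from $0$ to $0$. A superscript $0$ on a sum restricts it to loops rooted at $0$, so that
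\begin{equation}\label{mu}
\sum\nolimits^0_{\ell}\mu(\ell)f(\ell)=\sum_t\frac{p_t(0)}tEf(\ell_t),\qquad\frac{p_t(0)}t\lesssim t^{-3}.
\end{equation}
Up to translation, any $s<t$ consecutive steps of $\ell_t$ have density at most $C(t/(t-s))^2$ with respect to the walk. In particular, each half of $\ell_t$ has bounded density, and $\|\diam\ell_t\|_p\lesssim\sqrt t$.

\begin{lemma}\label{lem:mom}
Let $F\ge0$ be a monotone, subadditive, translation invariant function of finite sets. Then $\|F(\cR_t)\|_p\lesssim EF(\cR_t)$ and $\|F(\ell_t)\|_p\lesssim EF(\cR_t)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Let $a=EF(\cR_t)\ge F(\{0\})$. Put $\tau_0=0$ and let $\tau_{i+1}$ be the first $s$ with $F(X[\tau_i,s+1))>2a$. Then $F(X[\tau_i,\tau_{i+1}))\le2a$. By Markov's inequality, $\tau_{i+1}-\tau_i<t$ has conditional probability at most $1/2$ given the past. So $P(F(\cR_t)>2ai)\le P(\tau_i<t)\le2^{-i}$. For the bridge, apply this to each half.
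\end{proof}

\textbf{Loop distance and layers:} A chain from $A$ to $A'$ is a sequence of distinct loops of the soup in which the first meets $A$, the last meets $A'$, and consecutive loops intersect. The loop distance $d(A,A')$ is $0$ if $A\cap A'\neq\emptyset$. Otherwise it is the least number of loops in such a chain, or $\infty$ if there is none. We write $A\con jA'$ if $d(A,A')$ is finite and at most $j$, and put $\cC^j(A)=\{x:A\con jx\}$. Here $j\in\{0,1,\dots,\infty\}$, and \emph{a superscript $j=\infty$ is always omitted}. Note that $\cC^j(A\cup A')=\cC^j(A)\cup\cC^j(A')$.

\textbf{Truncated soups:} Let $N$ be a power of two. A \emph{soup of scale $N$} is a Poisson process with intensity $\beta(|\ell|)\mu(\ell)$, where $0\le\beta\le1$ and $\beta(t)=0$ for $t>2N$. For such a soup and finite sets $A,A'$, define
$$
V^j(A,A')=\sum_xP(A\con jA'+x),\qquad\psi^j_m(A)=E\cp_m(\cC^j(A))=\int P(A\con j\gamma)\,\nu_m(d\gamma).
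$$
Both are monotone, subadditive and translation invariant in each set, and $V^j$ is symmetric. For $m<\infty$ we have $m\psi^j_m(A)=EV^j(A,\cR_m)$. Put
$$
u^j(n,m)=\tfrac1nE\psi_m^j(\cR_n),\qquad u^j(\infty,n)=u^j(n,\infty).
$$
Walks and bridges are always independent of the soup and of each other. The function $u^j$ is symmetric and non-increasing in each argument. Our main quantities are
$$
\lambda^j=u^j(N,\infty),\qquad h^j=u^j(1,\infty)=E\cp(\cC^j(0)),\qquad\chi=u(1,1)=E|\cC(0)|.
$$
Errors will be measured by
$$
H(n)=\max_{m\le N}(m/N)^\eps u(n,m),\qquad\Lambda=\max_{n\le N}(n/N)^\eps H(n).
$$
Set $H=H(1)$, $H(\infty)=\Lambda$ and $[n]=(1\vee N/n)^\eps$. By monotonicity, and since $\chi\ge1$,
\begin{equation}\label{apriori}
u^j(n,m)\le H(n)[m],\qquad H(n)\le\Lambda[n],\qquad N\ge\Lambda^{-50}.
\end{equation}
Lemma \ref{lem:mom} gives, for $\omega$ equal to $\cR_n$ or to a bridge of length $n$,
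\begin{equation}\label{moms}
\begin{gathered}
\|\psi_m(\omega)\|_p\lesssim nu(n,m),\qquad\|V(A,\ell_t)\|_p\lesssim t\psi_t(A),\\
\|V(\omega,\ell_t)\|_p\lesssim nt\,u(n,t).
\end{gathered}
\end{equation}
We denote by $\xi_k$ the loops of length at most $2^k$ in the soup of intensity $\alpha\le1$. We regard it as a soup of scale $N=2^k$ and write $\lambda^j_k,h^j_k,\chi_k,H_k,\Lambda_k$ for its parameters.

\textbf{Correlation inequalities:} Different loops are present independently, so the Harris inequality and the BK inequality \cite{BK} apply to connection events. Let $Y=Y(A,A',A'')$ be the event that some site is connected to all three sets. On $Y$, the incidence graph of sites and loops contains three paths to these sets which are disjoint apart from their common starting point. That point is a site or a loop. So, as in \cite{AN},
\begin{equation}\label{tree}
P(Y)\le\sum_\ell\mu^*(\ell)P(A\lra\ell)P(A'\lra\ell)P(A''\lra\ell),
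\end{equation}
where $\mu^*$ equals $\mu$ on loops of length at most $2N$ and gives weight $1$ to each single site. Off $Y$, chains joining different pairs of the three sets cannot share a loop. Therefore
\begin{gather}
0\le P(A\con iA',\,A'\con{i'}A'')-P(A\con iA')P(A'\con{i'}A'')\le P(Y),\label{dec}\\
P(A\lra A',A'\lra A'',A''\lra A)\le P(A\lra A')P(A'\lra A'')P(A''\lra A)+P(Y).\label{tri}
\end{gather}

\section{Main results}

We first define the law that determines our constants. Let $0<\alpha\le1/10$ and $x_{-1}=0$. For $j\ge0$, let $x_j$ be the positive root of
\begin{equation}\label{rec}
2x_j^2-x_j=\alpha S_j(x),\qquad S_j(x):=\sum_{i=0}^{j-1}(x_i-x_{i-1})\,x_{j-1-i}.
\end{equation}
Thus $x_0=1/2$ and $x_1=(1+\sqrt{1+2\alpha})/4$. By Lemma \ref{lem:D} below, there is a random variable $D$ with exponential tails such that $P(D\le j)=(2-\alpha)x_j$. With $D'$ an independent copy, \eqref{rec} says that
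\begin{equation}\label{rde}
D\overset{\text{law}}=\begin{cases}\min(D,D')&\text{with probability }2/(2+\alpha),\\ D+D'+1&\text{with probability }\alpha/(2+\alpha),\end{cases}
\end{equation}
and $D$ is the only solution with $P(D=0)>0$. Put
$$
\theta=\frac\alpha{2-\alpha},\qquad\mathfrak m=\theta\,E[1+D],\qquad\mathfrak s^2=\theta\,E[(1+D)^2].
$$

\begin{theorem}\label{thm1}
There exists $\alpha_0>0$ such that the following holds for $0<\alpha\le\alpha_0$. Let $\cD_R=d(0,B(R)^c)$ in the loop soup of intensity $\alpha$ on $\Z^4$. Conditionally on $\cD_R<\infty$, as $R\to\infty$,
$$
\frac{\cD_R-\mathfrak m\log\log R}{\mathfrak s\sqrt{\log\log R}}\ \Longrightarrow\ \mathcal N(0,1).
$$
In particular, $\cD_R/\log\log R\to\mathfrak m$ in conditional probability.
\end{theorem}

The variable $D$ has a meaning of its own, given by our second result.

\begin{theorem}\label{thm2}
Let $0<\alpha\le\alpha_0$, and form $\cC^j(\cR_n)$ with the loops of length at most $n$. Uniformly in $j\in\{0,1,\dots,\infty\}$,
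$$
\frac{\log n}n\,E\cp(\cC^j(\cR_n))=\frac{\pi^2}{4(2-\alpha)}P(D\le j)+O\big((\log n)^{-\delta/2}\big).
$$
\end{theorem}

\begin{remark}
Theorem \ref{thm2} says that the loop distance between $\cR_n$ and an interlacement trajectory, given that it is finite, converges in law to $D$. For $j=0$ it recovers the constant $\pi^2/8$ for the capacity of the range; see \cite{ASS19}.
\end{remark}

The constant $\alpha_0$ is not explicit, and our proof does not cover the whole subcritical phase. Smallness of $\alpha$ is needed mainly to start an induction over scales. We expect the following.

\begin{conjecture}
Theorems \ref{thm1} and \ref{thm2}, the latter with error $o(1)$, hold for all $0<\alpha\le1/2$.
\end{conjecture}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{sec:step} computes how $\lambda^j_k$ and $h^j_k$ change from scale $k$ to $k+1$. Doubling the walk produces the minimum in \eqref{rde}, and adding longer loops produces the sum.
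\item Section \ref{sec:flow} iterates this recursion and proves Theorem \ref{thm2}.
\item Section \ref{sec:arm} shows that $j\mapsto h_k^j/h_k$ is close to the distribution function of a sum of independent variables, and then transfers this to $\cD_R$.
\end{itemize}

\section{Proof of the recursion for layer capacities}\label{sec:step}

Let $\Delta_j=\{(a,a'):a+a'<j\}$ and $\square_{i,i'}=\{(a,a'):a\le i,\ a'\le i'\}$, where $a,a'$ are non-negative integers. The goal of this section is the following.

\begin{proposition}\label{prop:step}
There is $\Lambda_*>0$ such that, if $\Lambda_k\le\Lambda_*$, then there are finite measures $Q_N$ and $Q_1$ on pairs of non-negative integers for which, uniformly in $i,i',j\le\infty$,
\begin{align}
\lambda^j_{k+1}&=\lambda^j_k-2b(\lambda^j_k)^2+Q_N(\Delta_j)+O(\Lambda_k^{2+\delta}),\label{s1}\\
Q_N(\square_{i,i'})&=b\alpha\lambda_k^i\lambda_k^{i'}+O(\Lambda_k^{2+\delta}),\label{s2}\\
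h^j_{k+1}&=h^j_k+Q_1(\Delta_j)+O(H_k\Lambda_k^{1+\delta}),\label{s3}\\
Q_1(\square_{i,i'})&=b\alpha h_k^i\lambda_k^{i'}+O(H_k\Lambda_k^{1+\delta}).\label{s4}
\end{align}
Moreover, $\chi_{k+1}\le\chi_k+CH_k^2$ and
\begin{equation}\label{s5}
\begin{gathered}
\Lambda_{k+1}\le\max(2^{-\eps}\Lambda_k,\lambda_k)+C\Lambda_k^{1+\delta},\\
H_{k+1}\le\max(2^{-\eps}H_k,h_k)+CH_k\Lambda_k^\delta.
\end{gathered}
\end{equation}
\end{proposition}

\subsection{Capacities of decorated trajectories}

In this subsection and the next, we consider any soup of scale $N$ whose $\Lambda$ is below a small absolute constant. Let $M$ be the power of two in $[N\Lambda^{1/2},2N\Lambda^{1/2})$. Then $[m]\le\Lambda^{-0.005}$ for $m\ge M$.

By H\"older's inequality, \eqref{mu}, \eqref{apriori} and \eqref{moms}, for all $n,m,m'\le\infty$,
\begin{equation}\label{T}
\begin{split}
T(n,m,m')&:=\sum\nolimits_\ell^0\mu^*(\ell)\psi_n(\ell)\psi_m(\ell)\psi_{m'}(\ell)\\
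&\lesssim H(n)H(m)H(m')\sum_{t\le2N}[t]^3\lesssim NH(n)H(m)H(m').
\end{split}
\end{equation}
Apply \eqref{dec} and \eqref{tree} to the sets $\gamma,\cR_n,\gamma'$, and integrate against $\nu_m(d\gamma)\nu_{m'}(d\gamma')$. The tree term contributes at most $nT(n,m,m')$, so
\begin{equation}\label{second}
E\big[\cp_m(\cC(\cR_n))\cp_{m'}(\cC(\cR_n))\big]\lesssim n^2u(n,m)u(n,m')+nNH(n)H(m)H(m').
\end{equation}

\begin{lemma}\label{lem:slow}
Uniformly in $j$, the following hold.
\begin{enumerate}
\item If $M\le m\le2N$ and $n\le2m$, then $0\le u^j(n,m)-u^j(n,\infty)\lesssim\Lambda^{0.975}H(n)$.
\item If $n,m\in[M,2N]\cup\{\infty\}$ are not both infinite, then $u^j(n,m)=\lambda^j+O(\Lambda^{1.96})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $r=\lceil\Lambda m\rceil$. By \eqref{apriori}, $r\le2\Lambda m$ and $[r]\le\Lambda^{-0.015}$. Apply \eqref{compare} to $K=\cC^j(\cR_n)$, and bound the two error terms by those for $\cC(\cR_n)$. With \eqref{second}, this gives
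$$
u^j(n,m)-u^j(n,\infty)\lesssim H(n)[r]\Big(\Lambda+\frac{n[n]\Lambda+N\Lambda^2}m\log\frac1\Lambda\Big).
$$
Now use $n[n]\lesssim m[m]\le m\Lambda^{-0.005}$ and $N/m\le\Lambda^{-1/2}$.

(2) Both $u^j(n,m)$ and $\lambda^j$ lie between $u^j(2N,\infty)$ and $u^j(M,M)$. By (1), $u^j(M,M)\le u^j(M,\infty)+C\Lambda^{1.97}$. For $m=M,2M,\dots,N$, symmetry and (1) give
$$
u^j(m,\infty)\le u^j(m,2m)=u^j(2m,m)\le u^j(2m,\infty)+C\Lambda^{1.97}.
$$
There are $O(\log\frac1\Lambda)$ such steps.
\end{proof}

To treat three cases together, put $(v^j_n,\hat H_n)=(h^j,H)$ for $n=1$, and $(v^j_n,\hat H_n)=(\lambda^j,\Lambda)$ for $n\in\{N,\infty\}$. Then $v_n^j\le\hat H_n$, and Lemma \ref{lem:slow} gives
\begin{equation}\label{flat}
u^j(m,n)=v^j_n+O(\Lambda^{0.96}\hat H_n)\qquad(M\le m\le2N).
\end{equation}

\begin{lemma}\label{lem:conc}
For $n\in\{1,N,\infty\}$ and $N<t\le2N$, we have $\|\psi^j_n(\ell_t)-tv^j_n\|_2\lesssim N\hat H_n\Lambda^\delta$, uniformly in $j$.
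\end{lemma}

\begin{proof}
Write $F=\psi_n^j$, $v=v_n^j$ and $\hat H=\hat H_n$. Let $N/2\le s\le2N$. Cover $\cR_s$ by $\lceil s/M\rceil$ consecutive blocks of $M$ sites, and let $S$ be the sum of $F$ over the blocks. Then $S\ge F(\cR_s)$. By \eqref{flat}, both $ES$ and $EF(\cR_s)$ equal $sv+O(N\hat H\Lambda^{1/2})$. The summands of $S$ are independent, so by Lemma \ref{lem:mom} its standard deviation is $O(\sqrt{NM}\hat H)$. Hence
$$E|F(\cR_s)-sv|\lesssim N\hat H\Lambda^{1/4}.$$

Now take $s=t-\lceil N\Lambda^{1/12}\rceil$. The first $s$ sites of $\ell_t$ have density $O(\Lambda^{-1/6})$ with respect to the walk. The remaining piece has bounded density, so by \eqref{flat} its mean value of $F$ is $O(N\Lambda^{1/12}\hat H)$. By monotonicity and subadditivity, $\|F(\ell_t)-tv\|_1\lesssim N\hat H\Lambda^{1/12}$. The $L^4$ norm is $O(N\hat H)$ by Lemma \ref{lem:mom}. Conclude with $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$.
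\end{proof}

\subsection{Doubling the walk}

\begin{lemma}\label{lem:loss}
Uniformly in $j$, we have $u^j(2N,\infty)=\lambda^j-2b(\lambda^j)^2+O(\Lambda^{2.2})$.
\end{lemma}

\begin{proof}
Take a two-sided walk with $X_0=0$, and put $\omega=X[-N,0)$ and $\omega'=X[0,N)$. Then
$$
I:=E\,\Xi(\cC^j(\omega),\cC^j(\omega'))=2N\big(\lambda^j-u^j(2N,\infty)\big).
$$
So we must show that $I=4bN(\lambda^j)^2+O(N\Lambda^{2.2})$.

Let $L=N/M$. For $0\le i,i'<L$ put $\omega_i=X[-(i+1)M,-iM)$ and $\omega'_{i'}=X[i'M,(i'+1)M)$. Let $U=\cC^j(\omega)$ and $U_i=\cC^j(\omega_i)$. Define $U'$ and $U'_{i'}$ in the same way from $\omega'$, but using an \emph{independent copy} of the soup.

Let $\rho=Ee_{\cC^j(\cR_M)}$. By Lemma \ref{lem:slow}, its mass is $M\lambda^j+O(M\Lambda^{1.96})$. The blocks $\omega_i$ and $\omega'_{i'}$ are separated by $s=s(i,i')=(i+i')M+1$ steps, and these steps are independent of the shapes of the blocks. Hence
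\begin{equation}\label{blocks}
E\langle e_{U_i},Ge_{U'_{i'}}\rangle=\sum_{x,y}\rho(x)\rho(y)\Gamma_s(x-y).
\end{equation}
Comparison with $\int_{[0,1]^2}(x+y)^{-1}dx\,dy=2\log2$ gives
\begin{equation}\label{riemann}
\sum_{(i,i')\ne(0,0)}\frac{4M^2}{\pi^2s}=2bN+O(M\log L).
\end{equation}

\emph{Upper bound.} Since $\Xi$ is subadditive in each argument, $I$ is at most the sum of the corresponding terms over pairs of blocks. The pair $(0,0)$ contributes $2M(u^j(M,\infty)-u^j(2M,\infty))\lesssim M\Lambda^{1.96}$. By \eqref{dec}, any other pair contributes at most
$$
E\,\Xi(U_i,U'_{i'})+E\int P\big(Y(\omega_i,\omega'_{i'},\gamma)\big)\,\nu(d\gamma).
$$
Bound the law of the displacement between the blocks by $Cs^{-2}$ at every site. By \eqref{tree} and \eqref{T}, the second term is then at most
$$Cs^{-2}M^2T(M,M,\infty)\lesssim(i+i')^{-2}N\Lambda^{2.99}.$$
These terms sum to $O(N\Lambda^{2.9})$. For the first terms we use \eqref{cross}, \eqref{blocks}, \eqref{Gamma} and \eqref{riemann}. Altogether, $I\le4bN(\lambda^j)^2+CN\Lambda^{2.4}$.

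\emph{Localization of $\rho$.} Let $r=N^{1/2}\Lambda^{9/40}$. We claim that
\begin{equation}\label{local}
\sum_{|x|>r}\rho(x)\le E\cp\big(\cC(\cR_M)\setminus B(r)\big)\lesssim M\Lambda^{1.77}.
\end{equation}
The event $\cR_M\not\subset B(r/2)$ has probability at most $C\exp(-c\Lambda^{-0.05})$. By Cauchy--Schwarz and \eqref{moms}, it contributes $O(M\Lambda^2)$.

Off this event, if $\gamma$ meets $\cC(\cR_M)\setminus B(r)$, then some chain from $\cR_M$ to $\gamma$ has loops whose diameters sum to at least $r/2$. Each loop of this chain is joined disjointly to $\cR_M$ and to $\gamma$. By BK, the contribution is at most
$$
\frac{2M}r\sum\nolimits^0_{|\ell|\le2N}\mu(\ell)\diam(\ell)\,\psi_M(\ell)\psi_\infty(\ell)\lesssim\frac Mr\Lambda^{1.995}\sum_{t\le2N}t^{-1/2}[t]^2\lesssim M\Lambda^{1.77}.
$$
This proves \eqref{local}.

\emph{Lower bound.} Let $\eta=\Lambda^{1/4}$. By \eqref{dec}, \eqref{cross} and time reversal,
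$$
(1+\eta)I\ge(1+\eta)E\,\Xi(U,U')\ge2J,\qquad J:=\langle E(\varphi_U\wedge\eta),Ee_{U'}\rangle,
$$
where we used that $U$ and $U'$ are independent. The measure $\sum_iEe_{U_i}-Ee_U$ is non-negative. Its mass is $N(u^j(M,\infty)-\lambda^j)\lesssim N\Lambda^{1.96}$. The same holds for $U'$.

Put $f=\sum_{i'\ge\eta L}Ee_{U'_{i'}}=\sum_{i'\ge\eta L}p_{i'M}*\rho$. Then
$$\sup f\lesssim\Lambda/(\eta N),\qquad\sup Gf\lesssim\Lambda\log(1/\eta).$$
By \eqref{second}, $E\cp(U)^2\lesssim N^2\Lambda^2$. Using these facts and \eqref{weak},
\begin{align*}
J&\ge\langle E(\varphi_U\wedge\eta),f\rangle-C\eta N\Lambda^{1.96}\\
&\ge\langle Ee_U,Gf\rangle-CN\Lambda^3/\eta^2-C\eta N\Lambda^{1.96}\\
&\ge\sum_i\sum_{i'\ge\eta L}E\langle e_{U_i},Ge_{U'_{i'}}\rangle-CN\Lambda^{2.2}.
\end{align*}
In the last sum $s\ge\eta N$, so $r^2/s\le\Lambda^{0.2}$. Restrict \eqref{blocks} to $x,y\in B(r)$. By \eqref{Gamma} and \eqref{local}, each summand is at least $\frac{4M^2}{\pi^2s}((\lambda^j)^2-C\Lambda^{2.2})$. The omitted pairs, those with $i'<\eta L$, contribute $O(\eta N\log\frac1\eta)$ to \eqref{riemann}. Thus $J\ge2bN(\lambda^j)^2-CN\Lambda^{2.2}$, and the lemma follows.
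\end{proof}

\subsection{Adding longer loops}

In this subsection, quantities without a subscript refer to $\xi_k$, and $N=2^k$. We start with a rough bound on chains of longer loops. For $N'\ge2N$, $n<\infty$ and a finite set $A$, define $w_0(A)=\psi_n(A)$ and
$$
w_{q+1}(A)=\sum\nolimits^0_{N<|\ell|\le N'}\mu(\ell)\,w_q(\ell)\,V(\ell,A).
$$
Consider chains from $\cR_n$ to $A+x$ that use loops of $\xi_k$ and exactly $q$ further loops, with lengths in $(N,N']$. By BK, the sum over $x$ of the probability that such a chain exists is at most $nw_q(A)$.

\begin{lemma}\label{lem:chain}
There is $C_1$ such that, for all $q\ge1$,
$$w_q(A)\le\frac{H(n)}\Lambda\Big(C_1\Lambda\log\frac{N'}N\Big)^q\psi_N(A).$$
\end{lemma}

\begin{proof}
For $t>N$, \eqref{moms} gives $\|V(\ell_t,A)\|_2\lesssim t\psi_N(A)$. So by \eqref{mu} and Cauchy--Schwarz,
$$
w_{q+1}(A)\lesssim\psi_N(A)\log\frac{N'}N\ \sup_{t>N}\frac{\|w_q(\ell_t)\|_2}t.
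$$
For $t>N$ we also have $\|\psi_n(\ell_t)\|_2\lesssim tH(n)$ and $\|\psi_N(\ell_t)\|_2\lesssim t\Lambda$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
For $s\in[0,1]$, add to $\xi_k$ the loops with lengths in $(N,2N]$ at intensity $s\alpha\mu$. We regard the result as a soup of scale $N$ and mark its quantities with a subscript $(s)$. For $s=1$ it consists of the loops of $\xi_{k+1}$.

\emph{Rough bounds.} A new connection must use a new loop. Apply Lemma \ref{lem:chain} with $N'=2N$ and $A=\cR_m$, and sum over $q\ge1$. This gives
\begin{equation}\label{rough}
0\le u^j_{(s)}(n,m)-u^j(n,m)\lesssim H(n)u(N,m)\le H(n)\Lambda[m].
\end{equation}
The case $m=\infty$ follows by taking a limit. With $n=m=1$ we obtain the bound on $\chi_{k+1}$. We also get $H_{(s)}(n)\le(1+C\Lambda)H(n)$ and $\Lambda_{(s)}\le2\Lambda$, so the previous lemmas apply to all of these soups.

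For $n\le2N$ and $N\le m\le2N$, \eqref{rough} and Lemma \ref{lem:slow}(1) give $u_{(1)}(n,m)\le u(n,\infty)+C\Lambda^{0.96}H(n)$. For $m\le N$ we use the bound on $H_{(1)}(n)$. Together they show that, at scale $2N$,
$$
H_{k+1}(n)\le\max\big(2^{-\eps}H(n),u(n,\infty)\big)+C\Lambda^{0.96}H(n).
$$
Taking $n=1$ gives the second bound in \eqref{s5}. For the first, use $u(n,\infty)\le H(n)$ when $n\le N$, and $H_{k+1}(n)\le H_{k+1}(N)$ when $n\ge N$.

\emph{The measures $Q_n$.} For $n\in\{1,N\}$ and $\omega=\cR_n$, define
$$
Q_n(S)=\frac\alpha n\int_0^1ds\sum_{N<|\ell|\le2N}\mu(\ell)\,E\int P_{(s)}\big((d(\omega,\ell),d(\ell,\gamma))\in S\big)\,\nu(d\gamma).
$$
Give the new loops independent uniform arrival times in $[0,1]$. The cluster of $\omega$ in $\xi_{k+1}$ is finite. So if $\omega\con j\gamma$ holds at time $1$ but not at time $0$, it is switched on by exactly one arrival. An arriving loop $\ell$ does this if and only if $(d(\omega,\ell),d(\ell,\gamma))\in\Delta_j$ and $\omega\con j\gamma$ fails just before.

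By the Mecke formula, $u^j_{(1)}(n,\infty)-u^j(n,\infty)$ therefore equals $Q_n(\Delta_j)$ up to an error. The error is at most the same integral of the probability that $\omega,\ell,\gamma$ are pairwise connected, and we estimate it with \eqref{tri}.

Fix $s$ and $N<t\le2N$, and drop the subscript $(s)$ in the next two displays. By \eqref{tree}, \eqref{moms} and \eqref{T},
\begin{equation}\label{err1}
E\sum_x\int P\big(Y(\omega,\ell_t+x,\gamma)\big)\,\nu(d\gamma)\lesssim nt\,T(n,t,\infty)\lesssim nN^2\hat H_n\Lambda^2.
\end{equation}
For fixed $\omega$ and $\ell$, the integral $\int P(\omega\lra\gamma)P(\ell\lra\gamma)\,\nu(d\gamma)$ is the mean of $\Xi$ for two independent clusters. By \eqref{cross}, it is at most $2\langle Ee_{\cC(\omega)},G\,Ee_{\cC(\ell)}\rangle$. Applying \eqref{rearr} to $f(x)=P(\omega\lra\ell+x)$, we get
\begin{multline}\label{err2}
\sum_xP(\omega\lra\ell+x)\int P(\omega\lra\gamma)P(\ell+x\lra\gamma)\,\nu(d\gamma)\\
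\lesssim\psi_\infty(\omega)\,\psi_\infty(\ell)\,V(\omega,\ell)^{1/2}.
\end{multline}
Take $\ell=\ell_t$. By \eqref{moms} and $n\hat H_n\le N\Lambda$, the mean of the right side is at most
$$Cn\hat H_n\cdot N\Lambda\cdot(nN\hat H_n)^{1/2}\lesssim nN^2\hat H_n\Lambda^{3/2}.$$
Since $\sum_{t>N}p_t(0)/t\lesssim N^{-2}$, we conclude that
\begin{equation}\label{gain}
u^j_{(1)}(n,\infty)=u^j(n,\infty)+Q_n(\Delta_j)+O(\hat H_n\Lambda^{3/2}).
\end{equation}
For $n=1$ this is \eqref{s3}. By Lemma \ref{lem:loss} for the soup with $s=1$, and by \eqref{rough},
$$\lambda^j_{k+1}=u^j_{(1)}(2N,\infty)=u^j_{(1)}(N,\infty)-2b(\lambda^j)^2+O(\Lambda^{2.2}).$$
Together with \eqref{gain}, this gives \eqref{s1}.

\emph{Rectangles.} By \eqref{dec} and \eqref{err1},
$$
Q_n(\square_{i,i'})=\alpha\int_0^1ds\sum_{N<t\le2N}\frac{p_t(0)}tE\big[\psi^i_{n,(s)}(\ell_t)\,\psi^{i'}_{\infty,(s)}(\ell_t)\big]+O(\hat H_n\Lambda^2).
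$$
By Lemma \ref{lem:conc} and \eqref{rough}, the expectation equals $t^2v^i_n\lambda^{i'}+O(N^2\hat H_n\Lambda^{1+\delta})$. Finally, $\sum_{N<t\le2N}tp_t(0)=b+O(1/N)$. This proves \eqref{s2} and \eqref{s4}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:flow}

We first check the properties of $D$ stated in Section 3.

\begin{lemma}\label{lem:D}
For $0<\alpha\le1/10$, the sequence $x_j$ increases to $x_\infty:=1/(2-\alpha)$, and $E2^D\le2$.
\end{lemma}

\begin{proof}
With $f_i=x_i-x_{i-1}$, we have $S_j(x)=\sum_{i+i'<j}f_if_{i'}$. By induction, $f_j\ge0$ and $S_j(x)\le x_{j-1}^2\le x_\infty^2$. The latter gives $x_j\le x_\infty$, because $2x_\infty^2-x_\infty=\alpha x_\infty^2$. The limit of $x_j$ is a positive solution of $2x^2-x=\alpha x^2$, so it equals $x_\infty$.

For $T_j=P(D>j)$, equation \eqref{rec} reads $(2+\alpha)T_j=2T_j^2+\alpha P(D+D'\ge j)$. Since $T_j\le T_0=\alpha/2$, we get $T_j\le\frac\alpha2P(D+D'\ge j)$. Hence
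$$E2^{D\wedge J}=1+\sum_{j<J}2^jT_j\le1+\alpha\big(E2^{D\wedge(J-1)}\big)^2,$$
and this is at most $2$ by induction on $J$.
\end{proof}

Next we show that Proposition \ref{prop:step} applies at all large scales.

\begin{lemma}\label{lem:start}
There is $\alpha_0\in(0,1/10]$ such that, for $0\le\alpha\le\alpha_0$ and all large $k$,
\begin{gather*}
\Lambda_k\lesssim1/k,\qquad H_k\lesssim h_k,\qquad\chi_k\lesssim k^2,\\
bk\lambda_k=\frac1{2-\alpha}+O(k^{-\delta}),\qquad\frac{h_{k+1}}{h_k}=1+\frac\theta k+O(k^{-1-\delta}).
\end{gather*}
\end{lemma}

\begin{proof}
First let $\alpha=0$. By \eqref{compare} with $r=1$,
$$u(n,m)\le u(n,\infty)\big(1+Cn\log(2m)/m\big)+2/m.$$
For $m\ge2$, take $n=\lceil m/\log(2m)\rceil$. Then \eqref{bare} gives $u(m,m)\le u(n,m)\lesssim1/\log(2m)$. Thus $\Lambda_k\asymp\lambda_k\asymp1/k$. Also $H_k\le1$ and $h_k=1/G(0)$. So there is an absolute constant $C_2\ge2$ such that $\Lambda_k\le\frac12C_2\lambda_k$ and $H_k\le\frac12C_2h_k$ for all $k\ge1$.

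Call a scale $k$ \emph{good} if $\Lambda_k\le C_2\lambda_k$, $H_k\le C_2h_k$ and $\lambda_k\le\lambda_*$, where $\lambda_*$ is a small constant. At a good scale, \eqref{s1}--\eqref{s4} with infinite indices give
\begin{equation}\label{total}
\begin{gathered}
\lambda_{k+1}=\lambda_k-b(2-\alpha)\lambda_k^2+O(\lambda_k^{2+\delta}),\\
h_{k+1}=h_k\big(1+b\alpha\lambda_k+O(\lambda_k^{1+\delta})\big).
\end{gathered}
\end{equation}
If $\lambda_*$ is small, then $(1-C\lambda_k)\lambda_k\le\lambda_{k+1}\le\lambda_k$. Also $h_{k+1}\ge h_k$ by monotonicity. Since $\max(2^{-\eps}C_2,1)<C_2$, \eqref{s5} shows that $k+1$ is good as well.

Fix $k_0$ such that $\lambda_{k_0}\le\lambda_*/2$ for $\alpha=0$. By a union bound over pairs of sites, adding the loops of $\xi_{k_0}$ increases each $u(n,m)$ by at most $\chi_{k_0}-1$. Since $\sum^0_{|\ell|\le2^{k_0}}\mu(\ell)|\ell|^2\lesssim k_0$, counting chains gives $\chi_{k_0}-1\le\sum_{q\ge1}(C\alpha k_0)^q$. So $k_0$ is good for all sufficiently small $\alpha$, and then so is every $k\ge k_0$.

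By \eqref{total}, $1/\lambda_{k+1}-1/\lambda_k=b(2-\alpha)+O(\lambda_k^\delta)$. This gives first $\lambda_k\lesssim1/k$, and then the stated asymptotics of $\lambda_k$ and $h_{k+1}/h_k$. Finally $h_k\lesssim k^\theta\le k^{1/2}$, and summing $\chi_{k+1}-\chi_k\lesssim h_k^2$ bounds $\chi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $z_k^j=bk\lambda_k^j$ and $z_k^{-1}=0$. For finite $j$, the set $\Delta_j$ is the disjoint union of the $j$ rows $\{a\le j-1-i,\ a'=i\}$, $0\le i<j$. Each row is a rectangle or a difference of two nested rectangles. So \eqref{s1} and \eqref{s2} give
\begin{equation}\label{zflow}
z^j_{k+1}=z^j_k+\frac{z_k^j-2(z_k^j)^2+\alpha S_j(z_k)}k+O\big((j+1)k^{-1-\delta}\big).
\end{equation}
The quantity $z_k^0$ does not involve the soup. By Lemma \ref{lem:start} with $\alpha=0$, it tends to $1/2$. Also $z_k^\infty\to x_\infty$. Hence $0.45\le z_k^j\le0.6$ for all $j\ge0$, once $k$ is large.

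Let $y_k^j=z_k^j-x_j$. Subtracting \eqref{rec} from \eqref{zflow},
$$
y^j_{k+1}=\Big(1-\frac{2(z_k^j+x_j)-1}k\Big)y^j_k+\frac\alpha k\big(S_j(z_k)-S_j(x)\big)+O\big((j+1)k^{-1-\delta}\big).
$$
Here $2(z_k^j+x_j)-1\ge0.9$. Moreover,
$$
S_j(z_k)-S_j(x)=\sum_{i<j}\big(z_k^i-z_k^{i-1}+x_i-x_{i-1}\big)\,y_k^{j-1-i},
$$
which is at most $1.2\max_{i<j}|y_k^i|$ in absolute value. Thus $a_k=\sup_{j<\infty}|y_k^j|/(j+1)$ satisfies $a_{k+1}\le(1-0.78/k)a_k+Ck^{-1-\delta}$. It follows that $a_k\lesssim k^{-\delta}$.

Let $J=\lceil\log_2k\rceil$. For $j>J$ we have $z_k^J\le z_k^j\le z_k^\infty$, and $x_\infty-x_J\lesssim1/k$ by Lemma \ref{lem:D}. Therefore
\begin{equation}\label{conv}
\sup_{j\le\infty}|bk\lambda_k^j-x_j|\lesssim k^{-\delta}\log k.
\end{equation}

Now let $N=2^k\le n\le2N$. By monotonicity, $n^{-1}E\cp(\cC^j(\cR_n))$ lies between $u^j(2N,\infty)$ for $\xi_k$ and $u^j(N,\infty)$ for $\xi_{k+1}$. By Lemma \ref{lem:slow} and \eqref{rough}, both equal $\lambda^j_k+O(k^{-1.96})$. Since $bk=4\pi^{-2}\log n+O(1)$, the theorem follows from \eqref{conv}.
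\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:arm}

Fix $0<\alpha\le\alpha_0$. From now on constants may depend on $\alpha$. Since $h_k^j\uparrow h_k$ as $j\to\infty$, the function $\Phi_k(j)=h_k^j/h_k$, extended by $0$ for $j<0$, is the distribution function of a finite random variable $Z_k$. We first prove the central limit theorem for $Z_k$.

\begin{lemma}\label{lem:clt}
As $k\to\infty$, $(Z_k-\mathfrak m\log k)/(\mathfrak s\sqrt{\log k})\Longrightarrow\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2k\rceil$ and split $\Delta_j$ into rows as before. By \eqref{s4}, \eqref{conv} and Lemma \ref{lem:D}, the rows with $i>J$ have total $Q_1$-mass at most
$$b\alpha h_k(\lambda_k-\lambda^J_k)+Ch_kk^{-1-\delta}\lesssim h_kk^{-1-\delta}\log k.$$
The row with index $i\le J$ has mass
$$
b\alpha h_k^{j-1-i}(\lambda_k^i-\lambda_k^{i-1})+O(h_kk^{-1-\delta})=\frac\theta kh_k^{j-1-i}P(D=i)+O(h_kk^{-1-\delta}\log k),
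$$
where $\lambda_k^{-1}=0$. Insert this in \eqref{s3} and divide by $h_{k+1}$. By Lemma \ref{lem:start}, uniformly in $j$,
\begin{equation}\label{Phi}
\Phi_{k+1}(j)=\Big(1-\frac\theta k\Big)\Phi_k(j)+\frac\theta kE\,\Phi_k(j-1-D)+O(k^{-1-\delta/2}).
\end{equation}

Let $\zeta_t$ be independent variables, equal to a copy of $1+D$ with probability $\theta/t$ and to $0$ otherwise. The main term in \eqref{Phi} is the distribution function of $Z_k+\zeta_k$. Adding an independent variable does not increase the supremum distance between distribution functions. So for large $k_1$ and all $k>k_1$, the distribution functions of $Z_k$ and of $Z_{k_1}+\sum_{t=k_1}^{k-1}\zeta_t$ differ by at most $Ck_1^{-\delta/2}$.

We have $E\zeta_t=\mathfrak m/t$, $\operatorname{Var}\zeta_t=\mathfrak s^2/t+O(t^{-2})$ and $E\zeta_t^3\lesssim1/t$. Apply Lyapunov's theorem with $k_1$ fixed, and then let $k_1\to\infty$.
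\end{proof}

To pass from $Z_k$ to $\cD_R$ we need the following lemma.

\begin{lemma}\label{lem:arm}
There is a constant $g>0$ with the following property. For small $\eta>0$, let $k=k(R)$ be the largest integer with $2^k\le R^{2-2\eta}$. Then
$$
\limsup_{R\to\infty}\ \sup_{j\le\infty}\Big|\frac{R^2}{h_k}P\big(0\con{j+1}B(R)^c\big)-\alpha g\frac{h_k^j}{h_k}\Big|\le C\eta^{1/3},
$$
where connections use the full soup and $C$ does not depend on $\eta$.
\end{lemma}

Assume the lemma. Dividing by the case $j=\infty$, we get
$$
\limsup_{R\to\infty}\ \sup_j\big|P(\cD_R\le j+1\mid\cD_R<\infty)-\Phi_{k(R)}(j)\big|\le C\eta^{1/3}.
$$
Since $\log k(R)=\log\log R+O(1)$, Theorem \ref{thm1} follows from Lemma \ref{lem:clt} by letting $R\to\infty$ and then $\eta\to0$. \qed

\subsection{Proof of Lemma \ref{lem:arm}}

Put $N=2^k$, $N'=R^{2+2\eta}$, $r=R^{1-\eta/2}$ and $\kappa=\eta^{1/3}$. Call a loop \emph{long} if its length exceeds $N$. Let $K^j=\cC^j(0)$ in $\xi_k$. Throughout, $\eta$ is fixed and $R$ is large.

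\emph{Step 1: clusters of $\xi_k$ are small.} Along a chain from $0$ to $x$, the diameters of the loops sum to at least $|x|$. Expand the $p$-th power of this sum. Each term selects $q\le p$ distinct loops of the chain, with positive exponents $a_1+\dots+a_q=p$. Now use BK, the bound $V(A,A')\le\chi_k|A||A'|$, and
$$\sum\nolimits^0_{|\ell|\le N}\mu(\ell)|\ell|^2\diam(\ell)^a\le C_aN^{a/2}\qquad(a\ge1).$$
This gives $\sum_x|x|^pP(x\in K)\le C_p\chi_k^{p+1}N^{p/2}$. Since $\chi_k\lesssim k^2$, a large $p$ yields $P(K\not\subset B(r/2))\le R^{-20}$.

Let $\mathcal G$ be the event that every cluster of $\xi_k$ meeting $B(R)$ has diameter at most $r$. Then $P(\mathcal G^c)\lesssim R^{-16}$. By \eqref{second} and Cauchy--Schwarz, we also have $E[\cp(K);K\not\subset B(r)]=o(1)$.

\emph{Step 2: one long loop.} Let $\tau$ be the exit time of $B(R)$ and $g_R=E_0G(X_\tau)$. By the invariance principle, $R^2g_R$ converges to some $g>0$. We claim that, uniformly over $A\subset B(r)$,
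\begin{equation}\label{oneloop}
\mu\big(\ell:\ell\cap A\ne\emptyset,\ \ell\not\subset B(R)\big)=g_R\cp(A)\big(1+O(r/R)\big).
\end{equation}
For $x,y\in A$, let $\Pi(x,y)$ be the probability that the walk from $x$ returns to $A$ after time $\tau$ and first does so at $y$. By the excursion decomposition in the proof of \cite[Lemma 2.7]{CS}, the left side of \eqref{oneloop} equals $\sum_{q\ge1}q^{-1}\operatorname{Tr}\Pi^q$.

By \cite[Propositions 6.5.1 and 6.5.4]{LL}, a walk from $z\notin B(R)$ first enters $A$ at $y$ with probability $G(z)e_A(y)(1+O(r/R))$. By symmetry of the Green function of $B(R)$,
$$E_xG(X_\tau)=E_0G(X_\tau-x)=g_R(1+O(r/R)).$$
So $\Pi(x,y)=g_Re_A(y)(1+O(r/R))$. Since $g_R\cp(A)\lesssim r^2/R^2$, \eqref{oneloop} follows.

By the moment bounds on $\diam\ell_t$, loops of length at most $N$ contribute $O(R^{-20})$ to \eqref{oneloop}. Let $\mathcal E_j$ be the event that some long loop meets both $K^j$ and $B(R)^c$. Given $\xi_k$, the number of such loops is Poisson, and its mean is $O(r^2/R^2)$ when $K\subset B(r)$. Together with Step 1, this gives, uniformly in $j$,
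\begin{equation}\label{Ej}
P(\mathcal E_j)=\alpha gR^{-2}h_k^j+o(R^{-2}h_k).
\end{equation}
Clearly $\mathcal E_j$ implies $0\con{j+1}B(R)^c$.

\emph{Step 3: other connections.} Suppose that $\mathcal G$ and $0\con{j+1}B(R)^c$ hold, but $\mathcal E_j$ fails. Take a shortest chain. All its loops except the last lie in $B(R)$. Let $\ell^1,\dots,\ell^q$ be its long loops in order; $q\ge1$ because of $\mathcal G$. The loop $\ell^1$ meets $K^j$, so $\ell^1\subset B(R)$. One of three cases occurs, and we bound each independently of $j$.

(a) $\ell^1\not\subset B((1-\kappa)R)$. Subtracting \eqref{oneloop} at the radii $(1-\kappa)R$ and $R$ shows that this has probability at most $C(\kappa+o(1))h_kR^{-2}$.

(b) $|\ell^1|>N'$. By \eqref{moms}, this has probability at most $C\sum_{t>N'}t^{-2}u(1,t)\lesssim H_k/N'=o(h_kR^{-2})$.

(c) $\ell^1\subset B((1-\kappa)R)$ and $|\ell^1|\le N'$. On $\mathcal G$ we then have
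$$\kappa R\le\sum_{i=2}^q\diam(\ell^i)+qr.$$
Call a long loop \emph{$i$-terminal} if its length exceeds $N'$, or its diameter is at least $\kappa R/(2i^2)$, or $i\ge\kappa R/(2r)$. Since $\sum_{i\ge2}i^{-2}<1$, there is a first $i\in[2,q]$ for which $\ell^i$ is $i$-terminal. The loops $\ell^1,\dots,\ell^{i-1}$ then have lengths in $(N,N']$.

By Lemma \ref{lem:start}, $C_1\Lambda_k\log(N'/N)\le C_3\eta$ with $C_3$ independent of $\eta$. We may assume $C_3\eta\le1/2$. Apply BK, Lemma \ref{lem:chain} with $n=1$, Cauchy--Schwarz, and $\|\psi_N(\ell_t)\|_2\lesssim t\Lambda_k$. The probability of case (c) with a given $i$ is at most
$$
\sum\nolimits^0_{\ell\ i\text{-terminal}}\mu(\ell)w_{i-1}(\ell)\lesssim H_k(C_3\eta)^{i-1}\sum_{t>N}t^{-2}P(\ell_t\text{ is }i\text{-terminal})^{1/2}.
$$
We have $P(\diam\ell_t\ge y)\lesssim1\wedge(t/y^2)^4$. So for $i<\kappa R/(2r)$ the last sum is $O(i^4(\kappa R)^{-2})$. For larger $i$ it is $O(1)$, and these indices contribute $o(h_kR^{-2})$ in total because $R/r=R^{\eta/2}$. Summing over $i\ge2$, case (c) has probability at most $C(\eta\kappa^{-2}+o(1))h_kR^{-2}$.

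Since $\kappa=\eta\kappa^{-2}=\eta^{1/3}$, these three bounds, Step 1 and \eqref{Ej} prove the lemma. \qed

\end{document}
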